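\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\uA}{\underline{\mathscr{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
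\newcommand{\one}{\mathbf{1}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\pH}{{}^p\!\mathscr{H}}
\newcommand{\Dbc}{D^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\RU}{R\Upsilon}
\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\len}{len}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Existence of higher nearby cycles]{Existence of higher nearby cycles and a characterization of parahoric level}
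\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Riche proved that the higher nearby cycles of Satake sheaves at Iwahori level are well defined and compatible with composition. We show that their theorem holds for a smooth affine model of a reductive group if and only if the model is parahoric, and that for every model it holds for the sheaves generated by Iwahori-equivariant ones. The proofs rest on results about arbitrary perverse sheaves. We give a necessary and sufficient condition for the nearby cycles along a coordinate subspace to be well defined, show that they then agree with the iterated nearby cycles in every order, and show that the composition morphism is always injective.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Gaitsgory's central sheaves~\cite{gaitsgory} are obtained from Satake sheaves by letting a point of a curve tend to the origin. For their finer properties~\cite{gaitsgory-app}, and for applications such as~\cite{bbfk}, one lets several points tend to the origin, and one needs to know that the result does not depend on how they do so. Achar and Riche~\cite{ar} treat this question by means of partially defined nearby cycles functors over an affine space. In this paper we determine when these functors are defined, and we use the answer to find the level structures for which the main theorem of~\cite{ar} is true.

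\subsection{The theorem of Achar and Riche}

Let $X$ be a scheme over $\bA^P$, for a finite set $P$, and let $\scF$ be a perverse sheaf on the locus where no coordinate vanishes. A surjective map of pointed sets $\alpha : P_* \to Q_*$ describes a subspace of $\bA^P$ on which some coordinates vanish and some others coincide. Twisting $\scF$ by larger and larger Jordan blocks produces an inductive system of complexes over this subspace. The $\alpha$-nearby cycles $\Upsilon^\alpha(\scF)$ are \emph{well defined} if this system stabilizes in the lowest perverse degree and is essentially zero in the others. For composable maps there is a morphism
\begin{equation}
\label{eqn:intro}
\Upsilon^{\beta\alpha}(\scF) \to \Upsilon^\beta \Upsilon^\alpha(\scF).
\end{equation}

The main result of~\cite{ar}, Theorem~4.2 there, concerns the Be{\u\i}linson--Drinfeld Grassmannian of the Iwahori group scheme of a reductive group $G$. The sheaf $\scF$ is built from Satake sheaves at the moving points and an equivariant perverse sheaf $\scM$ on the affine flag variety at the origin. The theorem says that all the nearby cycles of $\scF$ are well defined, computes them, and says that~\eqref{eqn:intro} is an isomorphism. The authors point out that they have no general existence criterion, that they do not see how to extend the sufficient condition of~\cite[\S 9.4]{arbook} beyond two variables, and that they do not expect~\eqref{eqn:intro} to be invertible in general.

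\subsection{Existence and composition}

We call $\alpha$ \emph{inert} if it only makes coordinates vanish. This is the case needed to compare iterated nearby cycles. For arbitrary $X$ and $\scF$ we prove the following statements; see Theorems~\ref{thm:criterion} and~\ref{thm:injective}.
\begin{itemize}
\item For inert $\alpha$, the nearby cycles are well defined if and only if a single base change morphism for $\scF$, involving no Jordan block and no limit, is invertible. The perverse sheaves with this property form a Serre subcategory.
\item For inert $\alpha$ and $\beta$, the morphism~\eqref{eqn:intro} is an isomorphism as soon as its source is well defined. Thus existence alone forces the iterated nearby cycles to be independent of the order.
\item For all $\alpha$ and $\beta$, stabilization in the lowest degree is automatic and~\eqref{eqn:intro} is injective.
\end{itemize}
Example~\ref{ex:sharp} shows that~\eqref{eqn:intro} need not be surjective when $\alpha$ is not inert.

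The main idea is a count of degrees. In $n$ variables, the fiber of the base change morphism lies in $n$ consecutive perverse degrees. If the nearby cycles are well defined, this fiber is also a Koszul complex on $n$ nilpotent operators, and a nonzero complex of this kind needs at least $n+1$ degrees.

\subsection{Level structures}

We then replace the Iwahori group scheme by any smooth affine group scheme $\cG$ over $\bA^1$ with connected fibers which agrees with $G$ away from the origin. Our main result is Theorem~\ref{thm:main}. It says that the theorem of Achar and Riche holds for all $\scM$ \emph{if and only if $\cG$ is parahoric}. In the parahoric case no equivariance condition on $\scM$ is needed. In every other case the two-dimensional nearby cycles already fail to be well defined for suitable Satake sheaves, with $\scM$ the skyscraper sheaf at the base point. For every $\cG$, the theorem remains true for a large class of sheaves $\scM$ that we call unipotent, which contains all the Iwahori-equivariant ones.

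\subsection{Further comments}

The closest earlier work is that of Salmon. In~\cite{salmon3} he gives sufficient conditions for $\Upsilon^\alpha$ to be well defined in terms of nearby cycles over general bases, and applies them to Satake sheaves at parahoric level; see also~\cite{salmon1}, and~\cite{salmon2} for certain sheaves of depth zero. Cass, van den Hove and Scholbach~\cite{chs} treat parahoric level for motives. So the sufficiency of the parahoric condition is essentially known; what is new here is its necessity, the statement at arbitrary level, and the general theorems. Over $\mathbb{C}$, sufficient conditions for nearby cycles to commute are given in~\cite{kochersperger,nadler}.

Several ideas are borrowed. The colimit form of the definition goes back to~\cite{gaitsgory-app}. Proposition~\ref{prop:exact} is an analogue of the exactness of the Mellin transform~\cite{gl} and of Sabbah's specialization functor~\cite{sabbah,lmw}. The proof of Proposition~\ref{prop:convolution} follows the method of~\cite[\S 4]{ar}. The use of duality in Lemma~\ref{lem:splitting} adapts an argument of Xue~\cite{xue}, also used in~\cite{salmon1,salmon2}. The last step of the proof is Richarz's theorem~\cite{richarz} that only parahoric group schemes have ind-proper flag varieties.

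We do not know whether, for a fixed non-parahoric $\cG$, the unipotent sheaves are the only ones for which the theorem holds.

\section{Preliminaries}

\subsection{Sheaves and ind-sheaves}

We fix an algebraically closed field $\F$, a prime $\ell$ invertible in $\F$, and an algebraic extension $\bk$ of $\F_\ell$ or $\Q_\ell$. We identify $\Z_\ell(1)$ with $\Z_\ell$. The schemes on which we consider sheaves are separated and of finite type over $\F$. On an ind-scheme we only consider complexes supported on such a scheme.

Let $D(X)$ be the ind-completion of the stable $\infty$-category $\Dbc(X,\bk)$. We extend the usual functors to $D(X)$ so that they commute with filtered colimits. The perverse t-structure extends to $D(X)$; its heart is the ind-completion of $\Perv(X)$, and the functors $\pH^i$ commute with filtered colimits~\cite[Lemma~C.2.4.3]{lurie}. Degrees refer to this t-structure unless we say otherwise, and perverse sheaves are always constructible.

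For $M \in D(X)$, let $\len(M)$ be the sum of the lengths of the objects $\pH^i(M)$. A bounded object $M$ is constructible if and only if $\len(M)$ is finite. The condition $\len(M) \leq N$ is preserved by filtered colimits.

If $i$ is the embedding of the zero locus of a function and $j$ that of its complement, then $j_!$ and $j_*$ are t-exact, $i^!$ is left t-exact, and $i^*$ has amplitude $[-1,0]$; see~\cite[\S 4.1]{bbd}.

We call a morphism \emph{$k$-injective} if its target lies in degrees $\geq k$ and its fiber lies in degrees $\geq k+1$. Equivalently, its source and target lie in degrees $\geq k$ and it is injective on $\pH^k$. An exact functor that lowers degrees by at most $d$ takes $k$-injective morphisms to $(k-d)$-injective ones.

\subsection{Pointed maps}

For a finite set $P$ we put $P_* = P \amalg \{*\}$. In this paper, a \emph{pointed map} $\alpha : P_* \to Q_*$ is a surjection with $\alpha(*)=*$. We set
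\[
I_\alpha = P \cap \alpha^{-1}(*), \qquad d_\alpha = |P|-|Q|.
\]
We call $\alpha$ \emph{inert} if $|\alpha^{-1}(q)|=1$ for all $q \in Q$, and \emph{active} if $I_\alpha = \varnothing$. Every pointed map is an inert map followed by an active one.

Let $f = (f_p)_{p \in P} : X \to \bA^P$ be a morphism. We write $\bj : X_\eta \to X$ for the embedding of the locus where all the $f_p$ are invertible. Let $X^\alpha \subset X$ be the closed subscheme where $f_p=0$ for $p \in I_\alpha$ and $f_p=f_{p'}$ whenever $\alpha(p)=\alpha(p')$. It is cut out by $d_\alpha$ equations, and is a scheme over $\bA^Q$. We write $\bi_\alpha : X^\alpha_\eta \to X$ for the embedding of its generic part.

\subsection{Jordan block local systems}
\label{ss:jordan}

As in~\cite[\S 2]{ar}, let $\scL_a$ be the local system on $\Gm$ given by the translation action of $\Z_\ell$ on the span of the functions $x \mapsto \binom{x}{r}$ from $\Z_\ell$ to $\bk$, for $0 \leq r < a$. Its monodromy is a unipotent Jordan block of size $a$. Hence $\scL_a$ is self-dual and is an iterated extension of constant sheaves. Multiplication of functions gives maps $\scL_a \otimes \scL_b \to \scL_{a+b-1}$, which are defined over $\Z_\ell$ and make $\scL = \varinjlim \scL_a$ a commutative algebra.

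The operator $\partial \varphi(x) = \varphi(x+1)-\varphi(x)$ gives exact sequences
\begin{equation}
\label{eqn:partial}
0 \to \scL_a \to \scL \xrightarrow{\partial^a} \scL \to 0.
\end{equation}
If $\bk$ has characteristic $\ell$ and $a$ is a power of $\ell$, then $\partial^a\varphi(x) = \varphi(x+a)-\varphi(x)$. In this case $\scL_a$ is therefore the subalgebra of functions on $\Z/a\Z$, that is, the direct image of $\bk$ under the $a$-th power map of $\Gm$.

For $S \subset P$ we set $\scL^S = \bigotimes_{p \in S} f_p^*\scL$ and $\scL^S_a = \bigotimes_{p \in S} f_p^*\scL_a$.

\begin{lem}
\label{lem:koszul}
Let $\Phi : D(X_\eta) \to D(Y)$ be the extension of an exact functor between constructible categories. Let $\scF \in \Dbc(X_\eta)$ and $S \subset P$, and set $M = \Phi(\scF \otimes \scL^S)$.
\begin{enumerate}
\item $M$ is bounded, and $M=0$ if and only if $\Phi(\scF)=0$.
\item $M$ is constructible if and only if $\len \Phi(\scF \otimes \scL^S_a)$ is bounded independently of $a$.
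\item If $M$ is constructible, with lowest and highest nonzero degrees $r$ and $s$, then the lowest and highest nonzero degrees of $\Phi(\scF)$ are $r$ and $s+|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
The object $M$ is the colimit of the objects $\Phi(\scF \otimes \scL^S_a)$, which are iterated extensions of copies of $\Phi(\scF)$. This gives the boundedness and the two ``if'' statements. By~\eqref{eqn:partial}, the object $\Phi(\scF \otimes \scL^S_a)$ is obtained from $M$ by taking the fiber of an endomorphism $|S|$ times. Its length is thus at most $2^{|S|}\len(M)$, which gives the converses.

For (3), choose $p \in S$. The object $M' = \Phi(\scF \otimes \scL^{S \smallsetminus \{p\}})$ is the fiber of the endomorphism of $M$ induced by $\partial$ on the factor $p$. This endomorphism is locally nilpotent on each $\pH^i(M)$, hence nilpotent since the length is finite. Its kernel on $\pH^r(M)$ and its cokernel on $\pH^s(M)$ are therefore nonzero. So $M'$ is constructible, with extreme degrees $r$ and $s+1$, and we conclude by induction.
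\end{proof}

\section{Higher nearby cycles}

\subsection{Definition}
\label{ss:definition}

For a pointed map $\alpha : P_* \to Q_*$ and $\scF \in D(X_\eta)$ we set
\[
\RU^\alpha(\scF) = \bi_\alpha^* \bj_* (\scF \otimes \scL^{I_\alpha})[-d_\alpha] \in D(X^\alpha_\eta).
\]
We omit $\alpha$ when $Q=\varnothing$. This functor has amplitude $[0,d_\alpha]$. We denote by $\Upsilon^\alpha$ the left exact functor $\pH^0 \circ \RU^\alpha$ between the hearts.

Let $\scF$ be perverse. By~\cite[Definition~3.1]{ar}, its $\alpha$-nearby cycles are \emph{well defined} if the inductive system $\pH^i(\bi_\alpha^*\bj_*(\scF \otimes \scL_a^{I_\alpha}))$ is eventually constant for $i=-d_\alpha$ and, for all other $i$, each term maps to zero in some later term. (In~\cite{ar} the blocks may have different sizes, but equal sizes are cofinal.) For $i=-d_\alpha$ the transition maps are injective~\cite[Lemma~3.7]{ar}, so the first condition says that $\Upsilon^\alpha(\scF)$ has finite length. The second says that $\RU^\alpha(\scF)$ lies in degree $0$. Thus \emph{the $\alpha$-nearby cycles are well defined if and only if $\RU^\alpha(\scF)$ is a perverse sheaf}.

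If $\alpha$ is active, $\RU^\alpha$ is a shifted restriction functor. If $\alpha$ is inert and $I_\alpha=\{p\}$, then by Be{\u\i}linson's theorem $\RU^\alpha$ is the functor $\Psi_p$ of unipotent nearby cycles along $f_p$. This functor preserves constructibility, is t-exact and commutes with Verdier duality $\bD$; see~\cite{beilinson}, \cite[\S 4]{illusie} and~\cite[Example~3.11]{ar}.

\subsection{Compositions}
\label{ss:compositions}

Let $\beta : Q_* \to R_*$ be another pointed map. For $\scK \in D(X_\eta)$, let $\scN$ be the restriction of $\bj_*\scK$ to $X^\alpha$. Applying $\bi_\beta^*$ to the unit $\scN \to \bj_*\bj^*\scN$ gives
\[
\nu(\scK) : \bi_{\beta\alpha}^*\bj_*\scK \to \bi_\beta^*\bj_*\bi_\alpha^*\bj_*\scK.
\]
We have $I_{\beta\alpha} = I_\alpha \amalg I'$, where $I'=\alpha^{-1}(I_\beta)$. The functions $f_p$ with $p \in I'$ are invertible near $X^\alpha_\eta$, so the factor $\scL^{I'}$ can be moved across $\bi_\alpha^*\bj_*$. On $X^\alpha_\eta$, multiplication maps it to $\scL^{I_\beta}$. Composing $\nu(\scF \otimes \scL^{I_{\beta\alpha}})$ with this map gives
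\[
c_{\alpha,\beta}(\scF) : \RU^{\beta\alpha}(\scF) \to \RU^\beta\RU^\alpha(\scF).
\]
This is the colimit of the morphisms of~\cite[\S 3.7]{ar}, and it equals~\eqref{eqn:intro} when the three nearby cycles are well defined. As in~\cite[\S 3.8]{ar}, the construction has the following formal properties.
\begin{itemize}
\item[(C1)] The two resulting morphisms $\RU^{\gamma\beta\alpha} \to \RU^\gamma\RU^\beta\RU^\alpha$ agree. If $\beta$ is active, then $c_{\alpha,\beta}$ is invertible.
\item[(C2)] For $g : Y \to X$, base change gives morphisms $\RU^\alpha g_* \to g_* \RU^\alpha$, compatible with the $c_{\alpha,\beta}$. They are invertible if $g$ is proper.
\item[(C3)] The $\RU^\alpha$ and the $c_{\alpha,\beta}$ commute with smooth pullback and, by the K\"unneth formula, with external product with a complex on an auxiliary scheme.
\end{itemize}

\subsection{Statements}

For $S \subset P$, let $i_S$ and $j_S$ be the embeddings in $X$ of the loci where the $f_p$ with $p \in S$ are all zero, resp.~all invertible. Set $e_S = i_{S*}i_S^*$ and $u_S = j_{S*}j_S^*$. The functor $u_S$ is t-exact, and $e_S$ has amplitude $[-|S|,0]$. For an ordered partition $\sigma = (S_1,\dots,S_m)$ of $S$, the units $\id \to u_{S_r}$ give a morphism
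\begin{equation}
\label{eqn:E}
e_S = e_{S_m}\cdots e_{S_1} \longrightarrow E_\sigma := e_{S_m}u_{S_m} \cdots e_{S_1}u_{S_1}.
\end{equation}
If $\alpha$ is inert and $S=I_\alpha$, we deduce a base change morphism
\[
b_\sigma : \bi_\alpha^*\bj_* \to \Lambda_\sigma := \bi_\alpha^* E_\sigma \bj_*.
\]
By the projection formula, $\Lambda_\sigma(\scF \otimes \scL^S)[-|S|]$ is obtained from $\scF$ by applying the functors $\RU$ of the inert maps that send $S_1, \dots, S_m$ to $*$ in turn. For $m=2$, the morphism $b_\sigma(\scF \otimes \scL^S)[-|S|]$ is the corresponding morphism $c$.

\begin{thm}
\label{thm:criterion}
Let $\alpha$ be inert, and let $\scF \in \Perv(X_\eta)$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] the $\alpha$-nearby cycles of $\scF$ are well defined;
\item[(b)] $\RU^\alpha(\scF)$ is constructible;
\item[(c)] the length of $\pH^0(\bi_\alpha^*\bj_*(\scF \otimes \scL_a^{I_\alpha}))$ is bounded independently of $a$;
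\item[(d)] $b_\sigma(\scF)$ is invertible for every ordered partition $\sigma$ of $I_\alpha$;
\item[(e)] $b_\sigma(\scF)$ is invertible for one ordered partition $\sigma$ of $I_\alpha$ into singletons.
\end{itemize}
If they hold, then $\Upsilon^\alpha(\scF) \cong \Psi_{p_n}\cdots\Psi_{p_1}(\scF)$ for every enumeration $p_1,\dots,p_n$ of $I_\alpha$, and $c_{\alpha_1,\alpha_2}(\scF)$ is invertible whenever $\alpha=\alpha_2\alpha_1$ with $\alpha_1$, $\alpha_2$ inert.

These perverse sheaves form a Serre subcategory of $\Perv(X_\eta)$. For $\scK \in \Dbc(X_\eta)$, the object $\RU^\alpha(\scK)$ is constructible if and only if all the $\pH^i(\scK)$ belong to this subcategory.
\end{thm}

\begin{thm}
\label{thm:injective}
Let $\alpha$ and $\beta$ be any composable pointed maps, and let $\scF \in \Perv(X_\eta)$. Then $\Upsilon^\alpha(\scF)$ has finite length, and the morphism $\Upsilon^{\beta\alpha}(\scF) \to \Upsilon^\beta\Upsilon^\alpha(\scF)$ induced by $c_{\alpha,\beta}$ is injective.
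\end{thm}

These theorems are proved in \S\ref{ss:proof-criterion} and \S\ref{ss:proof-injective}.

\begin{ex}
\label{ex:sharp}
Take $X=\bA^2$.
\begin{enumerate}
\item Let $\scF$ be the constant perverse sheaf on the diagonal of $\Gm^2$. The source of $b_{(\{1\},\{2\})}(\scF)$ is nonzero and its target is zero. Hence the two-dimensional nearby cycles are not well defined, although both iterated nearby cycles vanish.
\item Let $\scV$ be a nontrivial irreducible local system on $\Gm$ trivialized by a Kummer covering of degree prime to $\ell$, and let $\scF = \scV \boxtimes \scV^\vee[2]$. Let $\alpha$ identify the two coordinates and let $\beta$ send the remaining one to $*$. All three nearby cycles in~\eqref{eqn:intro} are well defined. The source is zero, but the target is not, since $\scV \otimes \scV^\vee$ contains the constant sheaf.
\end{enumerate}
\end{ex}

\begin{rmk}
For arbitrary $\alpha$, Lemma~\ref{lem:koszul} shows that the $\alpha$-nearby cycles of $\scF$ are well defined if and only if $\len \bi_\alpha^*\bj_*(\scF \otimes \scL_a^{I_\alpha})$ is bounded and $\bi_\alpha^*\bj_*\scF$ lies in degrees $\leq |I_\alpha|-d_\alpha$.
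\end{rmk}

\subsection{The extreme degrees}

\begin{lem}
\label{lem:extreme}
Let $\sigma=(S_1,\dots,S_m)$ be an ordered partition of $S \subset P$, and consider the morphism $e_S\scN \to E_\sigma\scN$ of~\eqref{eqn:E}.
\begin{enumerate}
\item If $\scN$ lies in degrees $\geq k$, this morphism is $(k-|S|)$-injective.
\item If $\scN=\bj_*\scK$ with $\scK$ perverse, it is surjective on $\pH^0$, and its fiber lies in degrees $[1-|S|,0]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fiber of $e_p\scN \to e_pu_p\scN$ is $i_{p*}i_p^!\scN$, which lies in degrees $\geq k$. So this morphism is $(k-1)$-injective. If all the $S_r$ are singletons, we insert $u_{S_1}, u_{S_2}, \dots$ one at a time. Each step is $(k-|S|)$-injective, hence so is their composition.

In general, let $\tau$ refine $\sigma$ into singletons, and let $\tau_r$ be the induced ordering of $S_r$. The functor $E_{\tau_r}$ only depends on the restriction of its argument along $j_{S_r}$, so $E_{\tau_r} \to E_{\tau_r}u_{S_r}$ is invertible. It follows that $e_{S_r} \to E_{\tau_r}$ factors through $e_{S_r}u_{S_r}$. Hence $e_S\scN \to E_\tau\scN$ factors through $E_\sigma\scN$, and the claim for $\tau$ implies the claim for $\sigma$.

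(2) Set $\scN_0=\scN$ and $\scN_r = e_{S_r}u_{S_r}\scN_{r-1}$. These objects lie in degrees $\leq 0$. We show by induction that $\scN \to \scN_r$ is surjective on $\pH^0$. Since $u_{S_r}$ is t-exact and $\scN = u_{S_r}\scN$, the morphism $\scN \to u_{S_r}\scN_{r-1}$ is surjective on $\pH^0$. So is $u_{S_r}\scN_{r-1} \to \scN_r$, because its fiber is the extension by zero of an object in degrees $\leq 0$. Finally, $\scN \to \scN_m = E_\sigma\scN$ factors through $e_S\scN$, which gives the surjectivity. Both $e_S\scN$ and $E_\sigma\scN$ lie in degrees $[-|S|,0]$, so the last claim follows from this and~(1).
\end{proof}

\subsection{An exact functor}
\label{ss:exact}

In this subsection and the next, $\alpha$ is inert. Replacing $X$ by the locus where the $f_q$ with $q \notin I_\alpha$ are invertible, and forgetting these functions, we may assume that $I_\alpha=P$. Then $\bi=\bi_\alpha$ is the embedding of $f^{-1}(0)$.

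Let $\Lambda_\sigma^\vee$ be the extension to ind-objects of the functor $\bD\Lambda_\sigma\bD$, and set
\[
\Theta(\scF) = \bi^!\bj_!(\scF \otimes \scL^P), \qquad \Theta_\sigma(\scF) = \Lambda^\vee_\sigma(\scF \otimes \scL^P).
\]
For $\sigma=(P)$ we have $\Lambda_\sigma = \bi^*\bj_*$ and $\Theta_\sigma=\Theta$. The dual of $b_\sigma$ gives a morphism $\Theta_\sigma \to \Theta$. For constructible $\scF$, the self-duality of $\scL_a$ gives
\begin{equation}
\label{eqn:dual}
\bD\Lambda_\sigma(\scF \otimes \scL_a^P) \cong \Lambda_\sigma^\vee(\bD\scF \otimes \scL_a^P).
\end{equation}
By Lemma~\ref{lem:koszul}(2) we deduce that
\begin{equation}
\label{eqn:constructible}
\text{$\Lambda_\sigma(\scF \otimes \scL^P)$ is constructible} \iff \text{$\Theta_\sigma(\bD\scF)$ is constructible.}
\end{equation}

\begin{prop}
\label{prop:exact}
The functors $\Theta$ and $\Theta_\sigma$ are t-exact. For perverse $\scF$, the morphism $\Theta_\sigma(\scF) \to \Theta(\scF)$ is injective.
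\end{prop}

\begin{proof}
For $S \subset P$ and $\scK$ in the heart of $D(X_\eta)$, set $\scN_S(\scK) = i_{S*}i_S^!\bj_!(\scK \otimes \scL^S)$. We show by induction on $|S|$ that $\scN_S(\scK)$ lies in the heart. This is clear for $S=\varnothing$. Let $p \notin S$. By induction $\scN = \scN_S(\scK)$ and $\scN' = \scN_S(\scK \otimes f_p^*\scL)$ lie in the heart, and we have $j_p^*\scN' = j_p^*\scN \otimes f_p^*\scL$. The cokernel of the composition
\[
j_{p!}j_p^*\scN' \to \scN' \to j_{p*}j_p^*\scN'
\]
is therefore $\pH^0(i_p^*j_{p*}(j_p^*\scN \otimes f_p^*\scL))$. This is $\pH^1$ of the unipotent nearby cycles of $j_p^*\scN$ along $f_p$, so it vanishes. Hence the second arrow is surjective, and its fiber $\scN_{S \cup \{p\}}(\scK)$ lies in the heart. For $S=P$ we find that $\Theta$ is t-exact.

By the projection formula, $\Theta_\sigma$ is a composition of functors of the same form as $\Theta$, so it is t-exact too. The dual of Lemma~\ref{lem:extreme}(2) says that $\Lambda_\sigma^\vee(\scK) \to \bi^!\bj_!\scK$ is injective on $\pH^0$ for every perverse $\scK$. We take $\scK = \scF \otimes \scL^P_a$ and pass to the colimit.
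\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
\label{ss:proof-criterion}

Let $n=|P|$, and let $\Phi_\sigma$ be the fiber of $b_\sigma$. The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(e) are clear, and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:koszul}(2).

Assume (c). By Proposition~\ref{prop:exact}, $\Theta(\bD\scF)$ is the colimit of the perverse sheaves $\pH^0(\bi^!\bj_!(\bD\scF \otimes \scL^P_a))$. These have bounded length by~\eqref{eqn:dual}. Hence $\Theta(\bD\scF)$ has finite length, and so does its subobject $\Theta_\sigma(\bD\scF)$. By~\eqref{eqn:constructible}, the source and target of $b_\sigma(\scF \otimes \scL^P)$ are constructible, hence so is $\Phi_\sigma(\scF \otimes \scL^P)$. If this object were nonzero, Lemma~\ref{lem:koszul}(3) would show that the extreme degrees of $\Phi_\sigma(\scF)$ differ by at least $n$. But $\Phi_\sigma(\scF)$ lies in degrees $[1-n,0]$ by Lemma~\ref{lem:extreme}(2). So $\Phi_\sigma(\scF \otimes \scL^P)=0$, and $\Phi_\sigma(\scF)=0$ by Lemma~\ref{lem:koszul}(1). This proves (d).

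If $b_\sigma(\scF)$ is invertible, then so is $b_\sigma(\scF \otimes \scL^P)$, by Lemma~\ref{lem:koszul}(1). For a partition into singletons this says that $\RU^\alpha(\scF) \cong \Psi_{p_n}\cdots\Psi_{p_1}(\scF)$, which is a perverse sheaf. Thus (e)$\Rightarrow$(a). The same observation deduces from (d) the assertions on enumerations and on $c_{\alpha_1,\alpha_2}$.

Finally, by~\eqref{eqn:constructible}, $\RU^\alpha(\scK)$ is constructible if and only if $\len\Theta(\bD\scK)$ is finite. Since $\Theta$ is t-exact, this number is the sum of the corresponding numbers for the composition factors of the $\pH^i(\scK)$. This proves the last two assertions. \qed

\subsection{Proof of Theorem~\ref{thm:injective}}
\label{ss:proof-injective}

Set $d=d_{\beta\alpha}$, $J=I_\beta$ and $I'=\alpha^{-1}(J)$.

First, $\nu(\scK)$ is $(-d)$-injective for every perverse $\scK$. Indeed, the restriction $\scN$ of $\bj_*\scK$ to $X^\alpha$ lies in degrees $\geq -d_\alpha$. By Lemma~\ref{lem:extreme}(1), the morphism $e_J\scN \to e_Ju_J\scN$ is $(-d_\alpha-|J|)$-injective. We obtain $\nu(\scK)$ from it by restricting to an open subset and then to the zero locus of $d_\beta-|J|$ functions.

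It remains to take the multiplication into account. Up to shift, $c_{\alpha,\beta}(\scF)$ is the colimit, over the powers $a$ of $\ell$, of the morphisms
\[
c_a : \bi_{\beta\alpha}^*\bj_*(\scK \otimes \scL_a^{I'}) \to \bi_\beta^*\bj_*\bigl( (\bi_\alpha^*\bj_*\scK) \otimes \scL_{a|P|}^J \bigr), \qquad \text{where } \scK = \scF \otimes \scL_a^{I_\alpha}.
\]
We show that each $c_a$ is $(-d)$-injective.

Suppose that $\bk$ has characteristic $\ell$. Then $\scL_a$ is a subalgebra of $\scL$, so $c_a$ is the composition of the analogous morphism $c'_a$, with $\scL_a^J$ in the target, and of the morphism induced by $\scL_a^J \subset \scL^J_{a|P|}$. The latter is $(-d)$-injective because its cone lies in degrees $\geq -d$.

Let $g : X' \to X$ be the base change of the map $\bA^P \to \bA^P$ that raises the coordinates in $I'$ to the $a$-th power, and regard $X'$ as a scheme over the source $\bA^P$. The morphism $g$ is finite, it is \'etale near $X_\eta$ and $X^\alpha_\eta$, and it identifies $X'^{\beta\alpha}_\eta$, which is the whole preimage of $X^{\beta\alpha}_\eta$ as a set, with $X^{\beta\alpha}_\eta$. By \S\ref{ss:jordan}, the direct images of $\bk$ under $X'_\eta \to X_\eta$ and $X'^\alpha_\eta \to X^\alpha_\eta$ are $\scL_a^{I'}$ and $\scL_a^J$. Restricting from $g^{-1}(X^\alpha_\eta)$ to $X'^\alpha_\eta$ amounts to restricting functions from $(\Z/a\Z)^{I'}$ to the diagonal $(\Z/a\Z)^J$, which is the multiplication map. Proper and \'etale base change therefore identify $c'_a$ with the morphism $\nu(g^*\scK)$ for $X'$. This is $(-d)$-injective by the first step.

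Suppose that $\bk$ has characteristic $0$. Then $\scF$ comes from a torsion-free perverse sheaf over the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\varpi$. The reduction of this sheaf modulo $\varpi$ is perverse. The morphism $c_a$ is defined over this ring, compatibly with reduction; let $M$ be its fiber. By the previous case, the derived reduction of $M$ lies in degrees $> -d$. Since $\pH^i(M)/\varpi$ embeds in the $i$-th cohomology of this reduction, Nakayama's lemma gives $\pH^i(M)=0$ for $i \leq -d$. Extending scalars to $\bk$ completes the proof of the injectivity.

If $d_\alpha \leq 1$, then $\Upsilon^\alpha(\scF)$ has finite length by \S\ref{ss:definition}. Otherwise we write $\alpha=\alpha_2\alpha_1$ with $d_{\alpha_1}=1$, embed $\Upsilon^\alpha(\scF)$ in $\Upsilon^{\alpha_2}\Upsilon^{\alpha_1}(\scF)$, and use induction on $d_\alpha$. \qed

\section{Application to central sheaves}

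\subsection{Models and their Grassmannians}

Let $G$ be a connected reductive group over $\F$, with a maximal torus $T$, and let $C=\bA^1$, with coordinate $t$. A \emph{model} of $G$ is a smooth affine group scheme $\cG$ over $C$ with connected fibers, identified with the constant group $G$ over $C \smallsetminus \{0\}$. It is \emph{parahoric} if its restriction to $\F[[t]]$ is a parahoric group scheme. We write $\Fl_\cG = LG/L^+\cG$ for its flag variety, $o$ for the base point, and $\delta_\cG$ for the skyscraper sheaf at $o$. We denote by $\cI$ the Iwahori model attached to a Borel subgroup containing $T$, and we set $\Iw = L^+\cI$.

Let $\bGr_{\cG,P}$ be the ind-scheme over $C^P$ classifying a point $y=(y_p)_{p \in P}$, a $\cG$-torsor on $C$, and a trivialization away from $\{0\} \cup \Gamma_y$, where $\Gamma_y$ is the union of the graphs of the $y_p$. By Beauville--Laszlo gluing, one may replace $C$ by its completion along $\{0\} \cup \Gamma_y$. This ind-scheme is separated and of ind-finite type, and we have $\bGr_{\cG,\varnothing} = \Fl_\cG$ and $(\bGr_{\cG,P})^\alpha = \bGr_{\cG,Q}$. For $\cG=\cI$ it is the ind-scheme $\bGr_P$ of~\cite{ar}. We refer to~\cite{zhu} for generalities.

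Let $\Gr_{G,P}$ be the usual Be{\u\i}linson--Drinfeld Grassmannian of $G$ over $C^P$. For $I \subset P$, there is a factorization isomorphism
\begin{equation}
\label{eqn:factorization}
\bGr_{\cG,P} \cong \bGr_{\cG,I} \times \Gr_{G,P \smallsetminus I}
\end{equation}
over the locus where each $y_q$ with $q \notin I$ differs from $0$ and from all the $y_p$ with $p \in I$. In particular, $(\bGr_{\cG,P})_\eta = \Fl_\cG \times (\Gr_{G,P})_\eta$.

Let $\Sat = \Perv_{L^+G}(\Gr_G)$ be the Satake category. It is a rigid symmetric monoidal category~\cite{mv}, with product $\star$ and unit $\one$. For $\lambda \in X_*(T)$, let $\IC_\lambda$ be the simple object attached to the orbit $\Gr^\lambda$ of $t^\lambda$. A family $\uA=(\scA_p)_{p \in P}$ in $\Sat$ determines an equivariant perverse sheaf $\sfS_P(\uA)$ on $\Gr_{G,P}$, the intermediate extension of the external product from the locus of distinct points. Its shifted restrictions to the diagonals are given by the fusion product $\star$. For a complex $\scM$ on $\Fl_\cG$ we set
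\[
\sfC_P(\scM,\uA) = \scM \boxtimes \sfS_P(\uA) \quad \text{on } (\bGr_{\cG,P})_\eta.
\]
This is t-exact in $\scM$, and agrees with the sheaf so denoted in~\cite{ar}. For $\scA \in \Sat$ we obtain a t-exact endofunctor of $\Dbc(\Fl_\cG)$ by setting
\[
\sfZ_\scA(\scM) = \RU\bigl(\sfC_{\{1\}}(\scM,\scA)\bigr).
\]
We have $\sfZ_\one=\id$ and $\bD\sfZ_\scA(\scM) \cong \sfZ_{\bD\scA}(\bD\scM)$.

Given $\alpha : P_* \to Q_*$ and $j \in Q_*$, let $\scB_j \in \Sat$ be the product of the $\scA_p$ with $p \in P$ and $\alpha(p)=j$. We write $\alpha$ as an inert map followed by an active one. Applying~\eqref{eqn:factorization} and (C3) to the first, fusion to the second, and (C1), we obtain
\begin{equation}
\label{eqn:reduction}
\RU^\alpha \sfC_P(\scM,\uA) \cong \sfC_Q\bigl(\scM',(\scB_q)_{q \in Q}\bigr), \quad \text{where } \scM' = \RU\,\sfC_{I_\alpha}\bigl(\scM,(\scA_p)_{p \in I_\alpha}\bigr).
\end{equation}

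\subsection{Statement}

For $\scM_1 \in \Dbc(\Fl_\cI)$ and an $\Iw$-equivariant constructible complex $\scM_2$ on $\Fl_\cG$, let $\scM_1 \star^{\Iw} \scM_2$ be the direct image of their twisted product under the ind-proper map $LG \times^{\Iw} \Fl_\cG \to \Fl_\cG$.

\begin{defn}
A perverse sheaf on $\Fl_\cG$ is \emph{unipotent} if each of its composition factors occurs in the perverse cohomology of some $\scM_1 \star^{\Iw} \scM_2$.
\end{defn}

Taking $\scM_1=\delta_\cI$, we see that $\Iw$-equivariant perverse sheaves are unipotent. We can now state the main result, which is proved in \S\ref{ss:proof-main}.

\begin{thm}
\label{thm:main}
Let $\cG$ be a model of $G$.
\begin{enumerate}
\item Let $\scM$ be a unipotent perverse sheaf on $\Fl_\cG$. For every pointed map $\alpha : P_* \to Q_*$ and every family $\uA$ in $\Sat$, the $\alpha$-nearby cycles of $\sfC_P(\scM,\uA)$ are well defined, and there is a canonical isomorphism
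\begin{equation}
\label{eqn:formula}
\RU^\alpha\sfC_P(\scM,\uA) \cong \sfC_Q\bigl(\sfZ_{\scB_*}(\scM),(\scB_q)_{q \in Q}\bigr).
\end{equation}
For every pointed map $\beta : Q_* \to R_*$, the morphism
\[
\Upsilon^{\beta\alpha}\sfC_P(\scM,\uA) \to \Upsilon^\beta\Upsilon^\alpha\sfC_P(\scM,\uA)
\]
is an isomorphism between well defined nearby cycles.
\item The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\cG$ is parahoric;
\item[(b)] every perverse sheaf on $\Fl_\cG$ is unipotent;
\item[(c)] the conclusions of (1) hold for every perverse sheaf $\scM$ on $\Fl_\cG$;
\item[(d)] for every $\lambda \in X_*(T)$, the nearby cycles $\Upsilon(\sfC_{\{1,2\}}(\delta_\cG,\IC_\lambda^\vee,\IC_\lambda))$ are well defined, where $\IC_\lambda^\vee$ is the dual of $\IC_\lambda$ for the product $\star$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{rmk}
For $\cG=\cI$ and $\Iw$-equivariant $\scM$, we have $\sfZ_\scA(\scM) \cong \scM \star^{\Iw} \sfZ(\scA)$, where $\sfZ$ is Gaitsgory's monoidal functor~\cite{gaitsgory}. In this case part (1) is~\cite[Theorem~4.2]{ar}. We will use that result for $\scM=\delta_\cI$. Since $\delta_\cG$ is $L^+\cG$-equivariant, condition (c) is equivalent to its restriction to $L^+\cG$-equivariant sheaves.
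\end{rmk}

\subsection{Passing to subquotients}

We call $\scM \in \Dbc(\Fl_\cG)$ \emph{factorizable} if $c_{\alpha,\beta}(\sfC_P(\scM,\uA))$ is invertible for all $P$, $\uA$, $\alpha$ and $\beta$. These complexes form a triangulated subcategory.

A factorizable complex satisfies~\eqref{eqn:formula}. This is clear if $\alpha$ is active. Otherwise we write $\alpha = \alpha_2\alpha_1$, where $\alpha_1$ is active and collapses $I_\alpha$ to one element, and $\alpha_2$ is inert and sends only this element to $*$. Then $c_{\alpha_1,\alpha_2}$ and~\eqref{eqn:reduction} give~\eqref{eqn:formula}. If $\scM$ is also perverse, the right-hand side of~\eqref{eqn:formula} is perverse, so all the conclusions of Theorem~\ref{thm:main}(1) hold for $\scM$.

\begin{prop}
\label{prop:subquotient}
If $\scM$ is factorizable, then so is every subquotient of every $\pH^i(\scM)$.
\end{prop}

\begin{proof}
Let $\sfW$ be the category of perverse sheaves $\scN$ on $\Fl_\cG$ such that $\RU\sfC_I(\scN,\uA)$ is constructible for all $I$ and $\uA$. By Theorem~\ref{thm:criterion} and~\eqref{eqn:formula}, $\sfW$ is a Serre subcategory containing the $\pH^i(\scM)$.

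If $\scN \in \sfW$, then $\scN' = \RU\sfC_I(\scN,\uA)$ is perverse by Theorem~\ref{thm:criterion}. It lies in $\sfW$ again, because the same theorem and~\eqref{eqn:reduction} give
\[
\RU\sfC_J(\scN',\uA') \cong \RU\sfC_{I \amalg J}(\scN,\uA,\uA')
\]
for every family $\uA'$ indexed by a finite set $J$. Using~\eqref{eqn:reduction}, we deduce that the source and target of $c_{\alpha,\beta}(\sfC_P(\scN,\uA))$ are perverse for all $\scN \in \sfW$. By Theorem~\ref{thm:injective}, its cone $\kappa(\scN)$ is perverse as well.

The functor $\kappa$ is therefore exact on $\sfW$, and $\kappa(\pH^i\scM) = \pH^i(\kappa\scM) = 0$. By exactness, $\kappa$ vanishes on the subquotients of $\pH^i(\scM)$.
\end{proof}

\subsection{Convolution through the Iwahori subgroup}

\begin{prop}
\label{prop:convolution}
Every complex $\scM_1 \star^{\Iw} \scM_2$ is factorizable.
\end{prop}

\begin{proof}
Let $\cH$ be the closed sub-ind-scheme of $\bGr_{\cI,P}$ where the trivialization is defined away from $\Gamma_y$. It is ind-proper over $C^P$, and $\cH_\eta = (\Gr_{G,P})_\eta$. The sheaf $\sfS=\sfS_P(\uA)$ on $\cH_\eta$ is $\sfC_P(\delta_\cI,\uA)$, so all the morphisms $c_{\alpha,\beta}(\sfS)$ are invertible by~\cite[Theorem~4.2]{ar}. By (C3), the same holds for the complex $\scM_1 \boxtimes \sfS \boxtimes \scM_2$ and the ind-scheme $\Fl_\cI \times \cH \times \Fl_\cG$.

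Let $\cY$ classify a point $y \in C^P$, two $\cI$-torsors $\cE_1$, $\cE_2$ and a $\cG$-torsor $\cE_3$ on $C$, together with:
\begin{itemize}
\item a trivialization $\phi_1$ of $\cE_1$ away from $0$;
\item an isomorphism $\phi_2 : \cE_2 \cong \cE_1$ away from $\Gamma_y$;
\item an isomorphism of $G$-torsors $\phi_3 : \cE_3 \cong \cE_2$ away from $0$.
\end{itemize}
We have $\cY_\eta = (LG \times^{\Iw} \Fl_\cG) \times \cH_\eta$. Let $\scK$ be the external product of $\sfS$ with the twisted product of $\scM_1$ and $\scM_2$.

Let $\widetilde{\cY} \to \cY$ classify, in addition, trivializations of $\cE_1$ on the completion along $\Gamma_y$ and of $\cE_2$ on the completion along $0$. These turn $\phi_2$ and $\phi_3$ into points of $\cH$ and $\Fl_\cG$, so we obtain a diagram
\[
\Fl_\cI \times \cH \times \Fl_\cG \longleftarrow \widetilde{\cY} \longrightarrow \cY.
\]
Both maps are compositions of torsors under pro-smooth groups. Over the closures of the supports we may use trivializations to a sufficiently high finite order, and the maps become smooth and surjective. By equivariance of $\sfS$ and $\scM_2$, the complexes $\scM_1 \boxtimes \sfS \boxtimes \scM_2$ and $\scK$ have isomorphic pullbacks. Pullback along a smooth surjection is conservative on bounded objects, so (C3) shows that all the $c_{\alpha,\beta}(\scK)$ are invertible.

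Consider the map $\mu : \cY \to \bGr_{\cG,P}$ given by $(y,\cE_3,\phi_1\phi_2\phi_3)$. We claim that it is ind-proper. The ind-scheme $\cY'$ of tuples $(y,\cE_1,\cE_2,\phi_1,\phi_2)$ is ind-proper over $C^P$. Moreover, $\cY$ is the locus in $\cY' \times_{C^P} \bGr_{\cG,P}$ where the induced isomorphism $\cE_3 \cong \cE_2$ extends to the complement of $0$. Once the orders of the poles at $0$ are bounded in a faithful representation, this is a closed condition, which proves the claim. Since $\mu_*\scK = \sfC_P(\scM_1 \star^{\Iw}\scM_2,\uA)$, we conclude by (C2).
\end{proof}

\begin{lem}
\label{lem:parahoric}
If $\cP$ is a parahoric model, then every perverse sheaf on $\Fl_\cP$ is unipotent, and every object of $\Dbc(\Fl_\cP)$ is factorizable.
\end{lem}

\begin{proof}
The group $\Iw$ fixes a point $x$ of $\Fl_\cP$. The orbit map $\rho : \Fl_\cI \to \Fl_\cP$ of $x$ is smooth and proper with connected fibers. For perverse $\scM$ we therefore have $\scM = \pH^0(\rho_*\rho^*\scM)$, and $\rho_*\rho^*\scM$ is the convolution of $\rho^*\scM$ with the skyscraper sheaf at $x$. This proves the first claim. The second follows by Propositions~\ref{prop:subquotient} and~\ref{prop:convolution}.
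\end{proof}

\subsection{Comparison with a parahoric model}
\label{ss:comparison}

Let $\cG$ be any model. The group $\cG(\F[[t]])$ is bounded, so it fixes a point of the enlarged building of $G$ over $\F((t))$. By~\cite[1.7.6]{bt} and the connectedness of the fibers, the identity of $G$ extends to a morphism $\cG \to \cP$, where $\cP$ is the parahoric model attached to this point.

Changing the identification with $G$ by conjugation by an element of $G(\F[t^{\pm1}])$ does not change the sheaves $\sfC_P(\delta_\cG,\uA)$, by equivariance. Since this group acts transitively on $\Fl_\cI(\F)$, we may assume that $\Iw \subset L^+\cP$. Then $\cP$ contains $T \times C$.

We write $\pi$ for all the maps $\bGr_{\cG,P} \to \bGr_{\cP,P}$. The K\"unneth formula gives $\pi_*\sfC_P(\scM,\uA) = \sfC_P(\pi_*\scM,\uA)$, and we have $\pi_*\delta_\cG=\delta_\cP$.

\begin{lem}
\label{lem:splitting}
Let $\scA \in \Sat$. If the nearby cycles $\Upsilon(\sfC_{\{1,2\}}(\delta_\cG,\scA^\vee,\scA))$ are well defined, then $\sfZ_\scA(\delta_\cP)$ is a direct summand of $\pi_*\sfZ_\scA(\delta_\cG)$.
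\end{lem}

\begin{proof}
For a complex $\scM$ on $\Fl_\cG$ or $\Fl_\cP$, there are two morphisms of type $c$:
\[
\sfZ_{\scA_1}\sfZ_{\scA_2}(\scM) \longleftarrow \RU\sfC_{\{1,2\}}(\scM,\scA_1,\scA_2) \longrightarrow \sfZ_{\scA_1 \star \scA_2}(\scM).
\]
When the left one is invertible, we get $m : \sfZ_{\scA_1}\sfZ_{\scA_2}(\scM) \to \sfZ_{\scA_1 \star \scA_2}(\scM)$.

On $\Fl_\cP$, Lemma~\ref{lem:parahoric} shows that $m$ is always defined and is a natural isomorphism. It is associative. Indeed, each object in the associativity diagram is an iterated nearby cycles complex of $\sfC_{\{1,2,3\}}(\scM,\scA_1,\scA_2,\scA_3)$, and by (C1) the arrows commute with the isomorphisms from $\RU$ of this complex. Using $m$ and the evaluation and coevaluation of $\scA$, we get morphisms
\[
\varepsilon : \sfZ_{\scA^\vee}\sfZ_\scA \to \id, \qquad \iota : \id \to \sfZ_\scA\sfZ_{\scA^\vee}
\]
of endofunctors of $\Dbc(\Fl_\cP)$. By associativity and naturality, $m$ identifies $\sfZ_\scA\varepsilon \circ \iota\sfZ_\scA$ with the morphism induced by $\one \star \scA \to \scA \star \scA^\vee \star \scA \to \scA \star \one$. It is therefore invertible.

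On $\Fl_\cG$, our assumption and Theorem~\ref{thm:criterion} show that $m : \sfZ_{\scA^\vee}\sfZ_\scA(\delta_\cG) \to \sfZ_{\scA^\vee \star \scA}(\delta_\cG)$ is defined. Composing it with the evaluation gives $\varepsilon' : \sfZ_{\scA^\vee}\sfZ_\scA(\delta_\cG) \to \delta_\cG$.

By (C2) we have morphisms $\sfZ_\scB\pi_* \to \pi_*\sfZ_\scB$, natural in $\scB \in \Sat$ and compatible with $m$. For $\scB=\one$, the resulting endomorphism of $\delta_\cP$ is the identity. Set $\scN = \pi_*\sfZ_\scA(\delta_\cG)$, and let $\theta : \sfZ_\scA(\delta_\cP) \to \scN$ be the morphism obtained for $\scB=\scA$. It follows that $\varepsilon(\delta_\cP)$ is the composition
\[
\sfZ_{\scA^\vee}\sfZ_\scA(\delta_\cP) \xrightarrow{\sfZ_{\scA^\vee}(\theta)} \sfZ_{\scA^\vee}(\scN) \to \pi_*\sfZ_{\scA^\vee}\sfZ_\scA(\delta_\cG) \xrightarrow{\pi_*\varepsilon'} \delta_\cP.
\]
Let $\psi$ be the composition of the last two arrows. By naturality of $\iota$,
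\[
\sfZ_\scA(\psi) \circ \iota(\scN) \circ \theta = \sfZ_\scA(\varepsilon(\delta_\cP)) \circ \iota(\sfZ_\scA\delta_\cP).
\]
The right-hand side is invertible, so $\theta$ has a retraction.
\end{proof}

\subsection{Properness of global Schubert varieties}

For $\lambda \in X_*(T)$, let $X^\lambda_\cG \subset \bGr_{\cG,\{1\}}$ be the reduced closure of $\{o\} \times \Gr^\lambda \times (C \smallsetminus \{0\})$, and define $X^\lambda_\cP$ likewise. The map $\pi : X^\lambda_\cG \to X^\lambda_\cP$ is an isomorphism over $C \smallsetminus \{0\}$.

\begin{lem}
\label{lem:proper}
If the nearby cycles $\Upsilon(\sfC_{\{1,2\}}(\delta_\cG,\IC_\lambda^\vee,\IC_\lambda))$ are well defined, then $\pi : X^\lambda_\cG \to X^\lambda_\cP$ is proper.
\end{lem}

\begin{proof}
Set $\scA=\IC_\lambda$ and $d=\dim\Gr^\lambda$. By Lemma~\ref{lem:splitting} and Verdier duality, $\sfZ_\scA(\delta_\cP)$ is a direct summand of $\pi_!\sfZ_\scA(\delta_\cG)$.

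Choose a proper morphism $\bar\pi : \overline{X} \to X^\lambda_\cP$ extending $\pi$, with $X^\lambda_\cG$ open and dense in $\overline{X}$. It is an isomorphism over $C \smallsetminus \{0\}$. Let $\scK = \bi^*\bj_*(\scA \boxtimes \scL)$ be the unipotent nearby cycles computed on $\overline{X}$. The restriction of $\scK$ to $X^\lambda_\cG$ is $\sfZ_\scA(\delta_\cG)$, and $\bar\pi_*\scK = \sfZ_\scA(\delta_\cP)$.

In the rest of this proof we use the standard t-structure. The complexes $\scA$ and $\scK$ lie in degrees $\geq -d$, and $\mathcal{H}^{-d}(\scA)$ contains the constant sheaf on the closure of $\Gr^\lambda$. Hence $\scN = \mathcal{H}^{-d}(\scK)$ contains $\bi^*R^0\bj_*\bk$. Since the generic part of $\overline{X}$ is dense, the section $1$ of this sheaf has a nonzero germ at every point over $0$.

Let $z$ be a closed point of $X^\lambda_\cP$ over $0$, and set $F=\bar\pi^{-1}(z)$. In degree $-d$, the stalks at $z$ of $\pi_!\sfZ_\scA(\delta_\cG)$ and of $\sfZ_\scA(\delta_\cP)$ are the two terms of the inclusion
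\[
H^0_c(F \cap X^\lambda_\cG,\scN) \subset H^0(F,\scN).
\]
The second space is isomorphic to a direct summand of the first, and both are finite-dimensional, so they are equal. Thus the section $1$ vanishes on $F \smallsetminus X^\lambda_\cG$, which must be empty. This holds for all $z$, so $\overline{X}=X^\lambda_\cG$.
\end{proof}

\begin{lem}
\label{lem:valuative}
If $\pi : X^\lambda_\cG \to X^\lambda_\cP$ is proper for all $\lambda \in X_*(T)$, then $\cG$ is parahoric.
\end{lem}

\begin{proof}
For large $N$, the group $L^+\cG$ contains the kernel of reduction modulo $t^N$ in $L^+\cP$. So $V = L^+\cP/L^+\cG$ is a variety on which this kernel acts trivially. The map $\Fl_\cG \to \Fl_\cP$ is an \'etale-locally trivial fibration with fiber $V$. By~\cite[Theorem~A]{richarz}, a model is parahoric if and only if its flag variety is ind-proper. It therefore suffices to prove that $V$ is proper.

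Let $\bK$ be the completion of an algebraic closure of $\F((s))$, with valuation ring $\bO$ and maximal ideal $\mathfrak{m}$. By the valuative criterion, it is enough to show that $V(\bO)=V(\bK)$. Since $\bO$ and $\bK$ are strictly henselian, we have $V(\bO) = \cP(\bO[[t]])\,o$ and $V(\bK) = \cP(\bK[[t]])\,o$. Let $\Sigma \subset \cP(\bK[[t]])$ be the stabilizer of the subset $V(\bO)$. It contains $\cP(\bO[[t]])$ and the kernel of reduction modulo $t^N$. We will show that it is the whole group.

We first claim that $(t-a)^\lambda \in \Sigma$ for all $\lambda \in X_*(T)$ and all nonzero $a \in \mathfrak{m}$. The completion of $\bO[t]$ along $t(t-a)$ is the strictly henselian ring $A=\bO[[t]]$. The $\bO$-points of $\bGr_{\cG,\{1\}}$ over $a$ thus form the set
\[
G\bigl(A[t^{-1},(t-a)^{-1}]\bigr)/\cG(A),
\]
and similarly for $\cP$. Over $\bK$, the components of such a point in $\Fl_\cG \times \Gr_G$ are obtained by expanding at $t=0$ and at $t=a$.

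Let $g \in \cP(A)$ and $x = g^{-1}(t-a)^\lambda$. Over $\bK$, the point $x\cP(A)$ lies in $\{o\} \times \Gr^\lambda$, so it is an $\bO$-point of $X^\lambda_\cP$. By properness it lifts to an $\bO$-point of $X^\lambda_\cG$, which has the form $xg'\cG(A)$ with $g' \in \cP(A)$. The component of this lift in $\Fl_\cG(\bK)$ is $o$. This means that $xg'o=o$, that is,
\[
(t-a)^{-\lambda} g\, o = g' o \in V(\bO).
\]
So $(t-a)^{-\lambda}$ maps $V(\bO)$ into itself. Applying this to $\lambda$ and $-\lambda$ proves the claim.

Fix $\lambda$. The elements $u \in \bK[[t]]^\times$ with $u^\lambda \in \Sigma$ form a group $U$ which contains $\bO[[t]]^\times$, $1+t^N\bK[[t]]$, and $t-a$ for nonzero $a \in \mathfrak{m}$. For nonzero $c \in \mathfrak{m}$, the polynomial $t^N+c$ is a product of such factors $t-a$, so $c \in U$. Hence $\bK^\times \subset U$. For $a \in \bK \smallsetminus \mathfrak{m}$ we then have $t-a = -a(1-t/a) \in U$. So $U$ contains all polynomials with nonzero constant term, and $U=\bK[[t]]^\times$. This shows that $T(\bK[[t]]) \subset \Sigma$.

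Modulo $t^N$, every $\bK[[t]]$-point of a root subgroup of $\cP$ is conjugate under $T(\bK)$ to an $\bO[[t]]$-point, so it lies in $\Sigma$. Hence $\Sigma$ contains the $\bK[[t]]$-points of the big cell of $\cP$. Their image in the connected algebraic group $\cP(\bK[t]/t^N)$ is a dense open subset, and therefore generates it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof-main}

By Propositions~\ref{prop:convolution} and~\ref{prop:subquotient}, the composition factors of a unipotent perverse sheaf are factorizable, hence so is the sheaf itself. As explained before Proposition~\ref{prop:subquotient}, this proves (1).

In (2), the implication (a)$\Rightarrow$(b) is Lemma~\ref{lem:parahoric}, the implication (b)$\Rightarrow$(c) follows from (1), and (d) is a special case of (c). Finally, (d)$\Rightarrow$(a) follows from Lemmas~\ref{lem:proper} and~\ref{lem:valuative}. \qed

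\begin{thebibliography}{99}

\bibitem{arbook}
P.~Achar and S.~Riche, \emph{Central sheaves on affine flag varieties}, book draft.

\bibitem{ar}
P.~Achar and S.~Riche, \emph{Higher nearby cycles and central sheaves on affine flag varieties}, arXiv:2305.11696.

\bibitem{beilinson}
A.~Be{\u\i}linson, \emph{How to glue perverse sheaves}, in \emph{$K$-theory, arithmetic and geometry}, 42--51, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem{bbd}
A.~Be{\u\i}linson, J.~Bernstein, P.~Deligne, and O.~Gabber, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{bbfk}
R.~Bezrukavnikov, A.~Braverman, M.~Finkelberg, and D.~Kazhdan, \emph{Schwartz spaces, local L-factors and perverse sheaves}, arXiv:2303.00913.

\bibitem{bt}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984).

\bibitem{chs}
R.~Cass, T.~van den Hove, and J.~Scholbach, \emph{Central motives on parahoric flag varieties}, arXiv:2403.11007.

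\bibitem{gl}
O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem{gaitsgory}
D.~Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. \textbf{144} (2001), 253--280.

\bibitem{gaitsgory-app}
D.~Gaitsgory, \emph{Appendix: braiding compatibilities}, in \emph{Representation theory of algebraic groups and quantum groups}, 91--100, Adv. Stud. Pure Math. 40, Math. Soc. Japan, 2004.

\bibitem{illusie}
L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque \textbf{223} (1994), 9--57.

\bibitem{kochersperger}
M.~Kochersperger, \emph{Comparison theorem for nearby cycles of a morphism without slopes}, arXiv:1612.07473.

\bibitem{lmw}
Y.~Liu, L.~Maxim, and B.~Wang, \emph{Non-abelian Mellin transformations and applications}, available at \url{https://people.math.wisc.edu/~lmaxim/Mellin.pdf}.

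\bibitem{lurie}
J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem{mv}
I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. (2) \textbf{166} (2007), 95--143.

\bibitem{nadler}
D.~Nadler, \emph{A microlocal criterion for commuting nearby cycles}, arXiv:2003.11477.

\bibitem{richarz}
T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016), arXiv:1311.1008.

\bibitem{sabbah}
C.~Sabbah, \emph{Modules d'Alexander et $\mathcal{D}$-modules}, Duke Math. J. \textbf{60} (1990), 729--814.

\bibitem{salmon1}
A.~Salmon, \emph{Unipotent nearby cycles and the cohomology of shtukas}, Compos. Math. \textbf{159} (2023), 590--615.

\bibitem{salmon2}
A.~Salmon, \emph{Restricted shtukas and $\Psi$-factorizable sheaves}, arXiv:2305.07788.

\bibitem{salmon3}
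A.~Salmon, \emph{Unipotent nearby cycles and nearby cycles over general bases}, arXiv:2401.16746.

\bibitem{xue}
C.~Xue, \emph{Smoothness of cohomology sheaves of stacks of shtukas}, arXiv:2012.12833.

\bibitem{zhu}
X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in \emph{Geometry of moduli spaces and representation theory}, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017.

\end{thebibliography}

\end{document}
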